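\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Twistor lines meeting a cycle]{Twistor lines meeting a cycle of rational
curves and small resolutions of certain double solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}{\overline}
\newcommand{\ra}{\rightarrow}
\newcommand{\set}{\,|\,}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\proofend}{\hfill$\square$\par\vspace{2mm}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\begin{document}

\begin{abstract}
Honda studied double coverings of $\mathbf{CP}^3$ which arise as projective models
of twistor spaces of $3\mathbf{CP}^2$ with a circle action. He showed that at most
two of the twenty-four small resolutions of their compound $A_3$-singularity can
give a twistor space, and he determined the twistor lines lying over the invariant
planes. We give a short proof. The twistor lines define a continuous map from a
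cycle of eight rational curves to a circle, and both results are read off from
this map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A self-dual conformal structure on a four-manifold is encoded in its twistor space,
a complex threefold with a real structure which is fibered by real rational curves,
the twistor lines. For metrics of positive scalar curvature on $3\mathbf{CP}^2$
other than LeBrun's, Kreu\ss ler--Kurke \cite{KK92} and Poon \cite{P92} showed that
the twistor space is a small resolution of a double covering of $\mathbf{CP}^3$
branched along a quartic. N.~Honda \cite{H03} studied the case where the metric has
a Killing field. The double covering then has a conjugate pair of compound
$A_3$-singularities, which can be resolved in twenty-four ways preserving the real
structure. His main theorem \cite[Theorem 5.21]{H03} says that {\em twenty-two of
these never give a twistor space}, and names the other two. Its companion
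\cite[Theorem 5.20]{H03} determines {\em which conics in an invariant plane can be
images of twistor lines}. The purpose of this paper is to give a simpler proof of
these theorems.

In Section \ref{s-cover} we describe the threefolds. The invariant planes form a
pencil, and the inverse image of its axis is a cycle $C$ of eight rational curves.
A small resolution is given by an ordering of four special members of the pencil.

In Section \ref{s-main} we prove the two theorems (Theorems \ref{thm-sr} and
\ref{thm-type}). The twistor line through a point of $C$ lies over exactly one real
member of the pencil, so we obtain a continuous map from $C$ to the circle
$\mathbf{RP}^1$. The points sent to the four special members are exactly the nodes
of $C$. Hence the ordering must go round the circle, and one further value of the
map shows where it starts.

Section \ref{s-explicit} is a complement and is not needed for these proofs. There
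we parametrize the twistor lines through the smooth points of $C$, and so recover
the explicit families of real lines with which \cite{H03} concludes (Proposition
\ref{prop-lines}).

Finally we explain the relation to earlier work. The proof in \cite{H03} classifies
the touching conics in each invariant plane, studies their inverse images, decides
their normal bundles for every resolution by locating the critical points of four
kinds of functions, and then eliminates resolutions case by case, using the
continuity of twistor lines. The later paper \cite{H07} also selects the twistor
lines from a classification of touching conics. From this argument, Section
\ref{s-main} keeps only the continuity and one half of
\cite[Proposition 3.2]{H03}, which we reprove in Lemma \ref{lemma-line}. The fact
that the twistor line through a node of the base cycle of a pencil lies in a
reducible member appears in Kreu\ss ler \cite[proof of Proposition 3.7]{Kr98}, who
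credits the idea to Pedersen and Poon. A cycle whose nodes match the reducible
members of a real pencil is also basic in Fujiki's study of torus actions
\cite{F00}, and we claim no novelty for this picture. Our point is that, together
with Lemma \ref{lemma-line}, it already decides the resolution. The way of finding
curves in Section \ref{s-explicit}, by distributing zeros between two factors, is
Hitchin's \cite{Hi79}. As in \cite{H03}, we do not prove that the two remaining
choices do give twistor spaces; this is done in \cite{H07}. Nor do we treat the
real lines other than twistor lines which are a byproduct of \cite{H03}.

\section{The double coverings and their small resolutions}\label{s-cover}
We use the setting of \cite[\S 5.4]{H03}. Let $a,b>0$, let $Q(y_0,y_1)$ be a real
quadratic form, and put
$$F=y_0y_1(y_0+y_1)(ay_0-by_1),\qquad G=(y_2y_3+Q)^2-F.$$
Let $B=\{G=0\}\subset\mathbf{CP}^3$, and let $Z_0=\{z^2+G=0\}$ be the double
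covering branched along $B$, where $z$ is a fiber coordinate of $O(2)$. The real
structure is
$$\sigma(y_0,y_1,y_2,y_3,z)=(\ol y_0,\ol y_1,\ol y_3,\ol y_2,\ol z).$$
We write $\ol p=\sigma(p)$ and call $\sigma$-invariant sets real. In terms of
$$\xi=z+i(y_2y_3+Q),\qquad \eta=z-i(y_2y_3+Q),$$
the equation of $Z_0$ is $\xi\eta=F$, and we have $\xi\circ\sigma=\ol\eta$.

Put $f(\lambda)=F(\lambda,1)$. The zeros of $F$ divide
$\mathbf{RP}^1=\mathbf R\cup\{\infty\}$ into the arcs
$$I_1=(-\infty,-1),\quad I_2=(-1,0),\quad I_3=(0,b/a),\quad I_4=(b/a,+\infty),$$
and $f$ is positive on $I_2\cup I_4$ and negative on $I_1\cup I_3$. Throughout we
make the standing assumption of \cite[\S 5]{H03}:
\begin{quote}
$(*)$ \ $Q(\lambda,1)\geq\sqrt{f(\lambda)}$ whenever $f(\lambda)\geq0$. Equality
holds at just one point $\lambda_0$, which lies in $I_4$ and is a root of
$Q(\lambda,1)^2-f(\lambda)$ of multiplicity two.
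\end{quote}
Letting $\lambda\ra+\infty$ we get $Q(1,0)>0$. So $Q$ is positive at all four zeros
of $F$, and
$$Q^2-F=(y_0-\lambda_0y_1)^2\,g(y_0,y_1)$$
for a positive definite quadratic form $g$. At a singular point of $B$, either
$y_2y_3+Q=0$ and $dF=0$, or $y_2=y_3=0$ and $Q^2-F$ has a multiple zero. Hence the
singular points are $P_\infty=(0:0:0:1)$, its conjugate $\ol P_\infty$, and the
ordinary double point $P_0=(\lambda_0:1:0:0)$.

\begin{lemma}\label{lemma-real}
The only real point of $B$ is $P_0$.
\end{lemma}

\noindent Proof. At a real point we may take $y_0,y_1$ real and $y_3=\ol y_2$, so
the equation is $(|y_2|^2+Q)^2=F$. Since $Q(1,0)>0$, we have $y_1\neq0$, say
$y_1=1$. Then $f(y_0)\geq0$, and $(*)$ gives $y_2=0$ and $y_0=\lambda_0$.
\proofend

Choose an ordering $\ell_1,\ell_2,\ell_3,\ell_4$ of the four linear factors of $F$,
and let $\lambda_j\in\mathbf{RP}^1$ be the zero of $\ell_j$. Over $\{y_3\neq0\}$ we
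set $y_3=1$ and write $x_i$ for $y_i$. There $Z_0$ is the hypersurface
$\xi\eta=\ell_1\ell_2\ell_3\ell_4$ in the space with coordinates
$(x_0,x_1,\xi,\eta)$. Blow up successively along $\{\xi=\ell_1=0\}$,
$\{\xi/\ell_1=\ell_2=0\}$ and $\{\xi/(\ell_1\ell_2)=\ell_3=0\}$. The result is
covered by four charts
$$U_j=\{(x_0,x_1,u_j,v_j)\set u_jv_j=\ell_j\}\simeq\mathbf C^3,\qquad 1\leq j\leq4,$$
where
\begin{equation}\label{eqn-chart}
\xi=\ell_1\cdots\ell_{j-1}\,u_j,\qquad \eta=v_j\,\ell_{j+1}\cdots\ell_4,\qquad
u_{j+1}=1/v_j\ \ (j\leq 3).
\end{equation}
The $4!$ orderings give the twenty-four small resolutions of the point over
$P_\infty$. We resolve the point over $\ol P_\infty$ in the conjugate way, and take
either small resolution of the point over $P_0$. Let $\mu:Z\ra Z_0$ be the resulting
threefold, with the lifted real structure $\sigma$, and let
$\Phi:Z\ra\mathbf{CP}^3$ be the projection. Since $\mu$ is small,
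$K_Z\simeq\Phi^*O(-2)$.

Consider the pencil of planes $H_\lambda=\{y_0=\lambda y_1\}$,
$H_\infty=\{y_1=0\}$, with axis $l_\infty=\{y_0=y_1=0\}$. Put
$S_\lambda=\Phi^{-1}(H_\lambda)$ and $C=\Phi^{-1}(l_\infty)$. Then $C\cap U_j$ is
the union of the $u_j$-axis and the $v_j$-axis. Let $q_j$ be the origin of $U_j$,
let $\Gamma_j^\circ\simeq\mathbf C^*$ be the $v_j$-axis with $q_j$ removed, and let
$\Gamma_j$ be its closure in $Z$. The curves $\Gamma_1,\Gamma_2,\Gamma_3$ form the
exceptional chain over $P_\infty$. The curve $\Gamma_4$ is the proper transform of
$\{y_0=y_1=\xi=0\}$ and is mapped isomorphically onto $l_\infty$. Its conjugate is
the proper transform of $\{y_0=y_1=\eta=0\}$, which is the closure of the
$u_1$-axis. Thus $C$ is a cycle of eight rational curves, none of them real:
$$C=\bigcup_{j=1}^4\left(\Gamma_j\cup\ol\Gamma_j\right),\qquad
\Gamma_j=\Gamma_j^\circ\cup\{q_j,q_{j+1}\}.$$
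Here and below we put $q_5=\ol q_1$ and $\lambda_5=\lambda_1$.

An irreducible conic is called a {\em touching conic} if it lies in $B$ or meets
$B$ with multiplicity at least two at each common point. A real touching conic in
$H_\lambda$ is of {\em generic type} if it misses $P_\infty$, of {\em special type}
if it meets $B$ with multiplicity two at $P_\infty$, and of {\em orbit type} if its
equation is $y_2y_3=\alpha y_1^2$ for a constant $\alpha$. (In the last case the
multiplicity at $P_\infty$ is four, unless the conic lies in $B$.)

\section{Twistor lines meeting the cycle}\label{s-main}
In this section we suppose that $(Z,\sigma)$ is a twistor space. Thus $\sigma$ has
no fixed point, and there is a $C^\infty$ fiber bundle $\pi:Z\ra M$ whose fibers,
the twistor lines, are real smooth rational curves with normal bundle
$O(1)^{\oplus2}$. By adjunction, $\Phi^*O(1)$ has degree two on a twistor line. We
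denote by $L_p$ the twistor line through $p$.

\begin{lemma}\label{lemma-map}
(i) If $p\in C$, a linear form in $y_0,y_1$ either vanishes identically on $L_p$ or
has the divisor $p+\ol p$ on it. There is a unique $\Lambda(p)\in\mathbf{RP}^1$
with $L_p\subset S_{\Lambda(p)}$, and $L_p\cap C=\{p,\ol p\}$.
(ii) The map $\Lambda:C\ra\mathbf{RP}^1$ is continuous.
\end{lemma}

\noindent Proof. On $L_p$, both $y_0$ and $y_1$ are sections of a line bundle of
degree two vanishing at the distinct points $p$ and $\ol p$. So they are constant
multiples of one section with divisor $p+\ol p$. The constants are not both zero,
because $C$ has no real component. Their ratio is $\Lambda(p)$, and it is real since
$L_p$ is real. This proves (i). Because the zero at $p$ is simple, we have
$\Lambda(p)=(dy_0(X):dy_1(X))$ for any non-zero $X\in T_pL_p=\ker d\pi_p$. This
proves (ii).
\proofend

\begin{lemma}\label{lemma-node}
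We have $\Lambda^{-1}(\lambda_j)=\{q_j,\ol q_j\}$ for $1\leq j\leq4$.
\end{lemma}

\noindent Proof. The form $\ell_j=u_jv_j$ vanishes to second order at $q_j$. By
Lemma \ref{lemma-map} (i) it vanishes identically on $L_{q_j}$, so
$\Lambda(q_j)=\Lambda(\ol q_j)=\lambda_j$. It remains to see that $S_{\lambda_j}$
contains only one twistor line $L$. On such a line $\xi\eta=0$. Hence one of $\xi$
and $\eta$ vanishes identically on $L$, and by reality both do. So $L$ is the proper
transform of the conic $\{\ell_j=z=y_2y_3+Q=0\}$, which is irreducible because
$Q\neq0$ at $\lambda_j$.
\proofend

\begin{lemma}\label{lemma-line}
(i) If $L$ is a twistor line and $P_0\notin\Phi(L)$, then $\Phi$ embeds $L$ as a
conic. (ii) We have $\lambda_0\in\Lambda(\Gamma_4^\circ)$.
\end{lemma}

\noindent Proof. (i) If not, then $\Phi|_L$, being of degree two, is a double
covering of a real line $m$. By Lemma \ref{lemma-real} the real quartic $G|_m$ has
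no real zero, so it has either four simple zeros or two double zeros. Since
$G=-z^2$ on $L$, every simple zero is a branch point of $L\ra m$, and there are only
two branch points. Therefore $G|_m=-k^2$ for a quadratic form $k$ on $m$, and
$z=\pm k$ on $L$. Then $\mu|_L$ factors through $L\ra m$. This is impossible,
because $\mu$ is injective outside the exceptional curves.

(ii) Let $p\in\Gamma_4^\circ$ be the point over the real point $(0:0:1:1)$. Then
$\Phi(p)=\Phi(\ol p)$, so (i) gives $P_0\in\Phi(L_p)\subset H_{\Lambda(p)}$. This
means $\Lambda(p)=\lambda_0$.
\proofend

Now we can prove the main theorem.

\begin{thm}\label{thm-sr}
If $Z$ is a twistor space, then $(\ell_1,\ell_2,\ell_3)$ is one of
$$\mathrm{(I)}\ \ (x_1,\ x_0+x_1,\ x_0),\qquad\qquad
\mathrm{(II)}\ \ (ax_0-bx_1,\ x_0,\ x_0+x_1).$$
Thus the other twenty-two resolutions do not give a twistor space. Moreover,
$\Lambda$ maps $\Gamma_1^\circ,\Gamma_2^\circ,\Gamma_3^\circ,\Gamma_4^\circ$ onto
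$I_1,I_2,I_3,I_4$ respectively in case {\rm (I)}, and onto $I_3,I_2,I_1,I_4$ in case
{\rm (II)}.
\end{thm}

\noindent Proof. By Lemmas \ref{lemma-map} and \ref{lemma-node}, the set
$\Lambda(\Gamma_j^\circ)$ is connected, contains none of
$\lambda_1,\dots,\lambda_4$, and has $\lambda_j$ and $\lambda_{j+1}$ in its closure.
Hence it is one of the arcs $I_k$, and the ends of this arc are $\lambda_j$ and
$\lambda_{j+1}$. In particular $\lambda_1,\dots,\lambda_4$ follow one another round
the circle. For $j=4$ the arc contains $\lambda_0$ by Lemma \ref{lemma-line} (ii),
so it is $I_4$. Therefore $(\lambda_1,\dots,\lambda_4)$ is $(\infty,-1,0,b/a)$ or
$(b/a,0,-1,\infty)$.
\proofend

The last assertion of the theorem shows how the family of twistor lines depends on
the resolution. For example, the twistor lines over $I_1$ meet $\Gamma_1$ in case
(I) and $\Gamma_3$ in case (II). It also determines their images.

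\begin{thm}\label{thm-type}
Suppose that $Z$ is a twistor space, and let $L$ be a twistor line in $S_\lambda$.
Then $\Phi(L)$ is a real touching conic of (i) special type if
$\lambda\in I_1\cup I_3$, (ii) orbit type if $\lambda\in I_2$, (iii) generic type if
$\lambda\in I_4\backslash\{\lambda_0\}$.
\end{thm}

\noindent Proof. In each case $P_0\notin H_\lambda$, so $\Phi$ embeds $L$ as a real
conic by Lemma \ref{lemma-line} (i). It is a touching conic since $G=-z^2$ on $L$.
The zeros of $y_1$ on $L$ lie in $C$, so $L=L_p$ for a point $p$ of some
$\Gamma_j^\circ$. By Theorem \ref{thm-sr} we have $j\in\{1,3\}$ in case (i), $j=2$
in case (ii), and $j=4$ in case (iii). Each $\ell_k$ has a simple zero at $p$ on
$L$, and $v_j(p)\neq0$. So (\ref{eqn-chart}) and $\xi\eta=F$ give
\begin{equation}\label{eqn-ord}
\ord_p(\xi|_L)=j,\qquad \ord_p(\eta|_L)=4-j.
\end{equation}
If $j=1$ or $3$, then $\Phi(p)=P_\infty$, and $z=(\xi+\eta)/2$ has a simple zero at
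$p$. Hence $G$ has a double zero there, which gives (i). If $j=2$, then $\xi$ and
$\eta$ both have the divisor $2p+2\ol p$ on $L$. So they are constant multiples of
$y_1^2$, and so is $y_2y_3=(\xi-\eta)/(2i)-Q$. This gives (ii). If $j=4$, neither
point of $L\cap C$ lies over $P_\infty$, which gives (iii).
\proofend

\section{Explicit description of the families}\label{s-explicit}
We no longer assume that $Z$ is a twistor space. The covering involution
$\iota:z\mapsto-z$ commutes with $\sigma$ and sends $(\xi,\eta)$ to $(-\eta,-\xi)$.
By (\ref{eqn-chart}) it reverses the ordering of the $\ell_j$, so it exchanges (I)
and (II). We therefore take the ordering (I). The curves for (II) are obtained by
changing the sign of $z$.

We normalize $y_1=1$ and regard $Q$, $g$ and $\ell_j$ as functions of
$\lambda=y_0$. Put $R=(\lambda_0-\lambda)\sqrt g$, so that $R^2=Q^2-f$. We have
$R>|Q|$ on $I_1\cup I_3$ and $Q>|R|$ on $I_4$. On these arcs
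$$r=\sqrt{(Q+R)/2},\qquad s=\sqrt{|Q-R|/2}$$
are positive, and $2rs=\sqrt{|f|}$. On $I_2$ put
$\rho=(Q-\sqrt f\sin\theta)^{1/2}>0$. For $\lambda\in I_j$, let
$L_{\lambda,\theta}\subset Z$ be the proper transform of the following curve with
parameter $t\in\mathbf{CP}^1$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
j&y_2&y_3&\xi&\eta\\ \hline
1&e^{i\theta}(s+rt)&e^{-i\theta}(s-r/t)&-2irs/t&-2irs\,t\\
2&\rho t&-\rho/t&\sqrt f\,e^{i\theta}&\sqrt f\,e^{-i\theta}\\
3&e^{i\theta}(s+rt)&e^{-i\theta}(s-r/t)&2irs\,t&2irs/t\\
4&e^{i\theta}(s/t+rt)&-e^{-i\theta}(st+r/t)&-2irs\,t^2&2irs/t^2
\end{array}
$$
The angle $\theta\in S^1$ is taken modulo $2\pi$ if $j\leq3$ and modulo $\pi$ if
$j=4$. Each row satisfies $\xi\eta=f$ and $\xi-\eta=2i(y_2y_3+Q)$, and $\sigma$ acts
by $t\mapsto-1/\ol t$. The curve meets $C$ only at $t=0$ and $t=\infty$. Near $t=0$
it lies in $U_j$, where $x_1=1/y_3$ has a simple zero and
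$v_j=\eta\,y_3^{2-j}/(\ell_{j+1}\cdots\ell_4)$. So $t=0$ is the point of
$\Gamma_j^\circ$ given by
\begin{equation}\label{eqn-v}
v_1=\frac{\ell_1e^{-i\theta}}{2is},\quad
v_2=\frac{\sqrt f\,e^{-i\theta}}{\ell_3\ell_4},\quad
v_3=\frac{2se^{i\theta}}{i\ell_4},\quad
v_4=\frac{2ise^{2i\theta}}{r}.
\end{equation}

\begin{lemma}\label{lemma-diffeo}
The map $I_j\times S^1\ra\Gamma_j^\circ$ defined by (\ref{eqn-v}) is a
diffeomorphism.
\end{lemma}

\noindent Proof. We must show that $h_j=|v_j|^2$ is a diffeomorphism of $I_j$ onto
$(0,\infty)$. Up to constant factors, $h_1,\dots,h_4$ are
$$\frac{\ell_1^2}{Q-R},\qquad\frac{\ell_1\ell_2}{\ell_3\ell_4},\qquad
\frac{Q-R}{\ell_4^2},\qquad\frac{Q-R}{Q+R}.$$
We view $h_2$ as a rational function of $\lambda$, and the others as rational
functions on the smooth conic $w^2=g(y_0,y_1)$, with $R=(\lambda_0y_1-y_0)w$. The
real locus of this conic is a circle covering $\mathbf{RP}^1$ twice, and we identify
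$\mathbf R$ with its half $w/y_1>0$. Let $e_k$ and $e_k'$ be the points over
$\lambda_k$ where $R=Q$ and $R=-Q$ respectively. Then $e_1,e_2,e_3,e_4,e_1'$ are the
points $-\infty,-1,0,b/a,+\infty$ of the closure of this half, and $e_2',e_3',e_4'$
follow in this order. Since $(Q-R)(Q+R)=F$, the divisors of $h_1,h_3,h_4$ are
$$e_1+2e_1'-e_2-e_3-e_4,\qquad e_1+e_2+e_3-e_4-2e_4',\qquad
\textstyle\sum_k(e_k-e_k').$$
In all four cases, going round the circle from $I_j$, we meet first all the poles
and then all the zeros. So in a suitable real affine coordinate $x$, the function
$h_j$ is a positive multiple of $\prod_k(x-a_k)/(b_k-x)$, and $I_j$ is the interval
$(\max a_k,\min b_k)$. Every factor is positive with positive derivative there, and
the product runs from $0$ to $\infty$.
\proofend

The following is \cite[Proposition 6.3]{H03}.

\begin{prop}\label{prop-lines}
(i) Each $L_{\lambda,\theta}$ is a real smooth rational curve with normal bundle
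$O(1)^{\oplus2}$, and each smooth point of $C$ lies on exactly one of these curves.
(ii) If $Z$ is a twistor space, all of them are twistor lines.
\end{prop}

\noindent Proof. (i) The last assertion follows from Lemma \ref{lemma-diffeo}. If
$\lambda\neq\lambda_0$, the functions $1,y_2,y_3$ of $t$ are linearly independent,
and the table gives a smooth family of embeddings $\mathbf{CP}^1\ra Z$. To include
$\lambda_0$, write the equation of $Z_0$ near the point over $P_0$ as
$$(z+iR)(z-iR)=-y_2y_3(y_2y_3+2Q).$$
Its two small resolutions are the graphs of $(z+iR)/y_2$ and $(z-iR)/y_2$. In the
fourth row we have $(z+iR)/y_2=-ie^{-i\theta}(st-r/t)$, and $t$ is a linear
combination of this function and $y_2$. So for the first resolution the family of
embeddings continues smoothly across $\lambda_0$. The two resolutions are exchanged
by $\iota$, while $\mu(L_{\lambda_0,\theta})$ is preserved by $\iota$ (acting as
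$t\mapsto1/t$) and has no point over $P_\infty$ or $\ol P_\infty$. Hence
$L_{\lambda_0,\theta}$ has isomorphic neighborhoods in the two resolutions, and in
proving (i) we may take the first.

The normal bundle $N$ of $L_{\lambda,\theta}$ has degree two by adjunction.
Differentiating the family we get sections $\nu_\lambda$ and $\nu_\theta$ of $N$. By
Lemma \ref{lemma-diffeo}, at $t=0$ we have $\nu_\theta\neq0$ and
$\nu_\lambda=c\,\nu_\theta$ with $c\notin\mathbf R$. By reality,
$\nu_\lambda=\ol c\,\nu_\theta$ at $t=\infty$. Suppose that
$N\simeq O(d)\oplus O(2-d)$ with $d\geq2$. Then every section having a zero lies in
$O(d)$. This applies to $\nu_\lambda-c\,\nu_\theta$ and
$\nu_\lambda-\ol c\,\nu_\theta$, so both $\nu_\lambda$ and $\nu_\theta$ lie in
$O(d)$. But they are independent for general $t$, because $d(y_0/y_1)$ takes the
value $1$ on $\nu_\lambda$ and $0$ on $\nu_\theta$. Therefore
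$N\simeq O(1)^{\oplus2}$.

(ii) Let $p\in\Gamma_j^\circ$, so that $\lambda=\Lambda(p)\in I_j$. By (i) it is
enough to show that $L_p$ occurs in the table. Take a coordinate $t$ on $L_p$ which
vanishes at $p$ and in which $\sigma$ is $t\mapsto-1/\ol t$. By Lemma
\ref{lemma-map} (i), (\ref{eqn-ord}), reality and $\xi\eta=f$, we have
\begin{gather*}
y_2=\alpha/t+\beta+\gamma t,\qquad y_3=-\ol\gamma/t+\ol\beta-\ol\alpha t,\\
\xi=\kappa t^{j-2},\qquad\eta=(-1)^j\,\ol\kappa\,t^{2-j},\qquad|\kappa|^2=|f|
\end{gather*}
for some constants $\alpha,\beta,\gamma,\kappa$. We compare coefficients in
$\xi-\eta=2i(y_2y_3+Q)$.

If $j\leq3$, then $\Phi(p)=P_\infty$, so $\alpha=0$ and $\gamma\neq0$. For $j=2$ we
get $\beta=0$ and $|\gamma|^2=Q-\operatorname{Im}\kappa$. For $j=1,3$ we get
$|\gamma|^2-|\beta|^2=Q$ and $2|\beta\gamma|=\sqrt{|f|}$, that is, $|\beta|=s$ and
$|\gamma|=r$.

If $j=4$, we get $\ol\beta\gamma=\ol\alpha\beta$, $2|\alpha\gamma|=\sqrt f$ and
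$|\alpha|^2+|\gamma|^2-|\beta|^2=Q$. If $\beta\neq0$, these give $|\alpha|=|\gamma|$
and $Q<\sqrt f$, contrary to $(*)$. Hence $\beta=0$ and
$\{|\alpha|,|\gamma|\}=\{r,s\}$. The coordinate $x_2=y_2/y_3$ on $\Gamma_4$
satisfies $|x_2(p)|=|\alpha/\gamma|$. So on $\Gamma_4^\circ$ the map $\Lambda$ takes
the value $\lambda_0$ exactly on the circle $|x_2|=1$. Since $\Lambda(q_4)=b/a$ and
$\Lambda(q_5)=\infty$, continuity gives $\Lambda<\lambda_0$ inside this circle and
$\Lambda>\lambda_0$ outside it. As $s<r$ exactly when $\lambda<\lambda_0$, we obtain
$|\alpha|=s$ and $|\gamma|=r$.

In every case a rotation of $t$ now brings $y_2$ and $y_3$ to the form in the table.
For $j=2$ we take $\theta=\arg\kappa$. For $j\neq2$ the constant $\kappa$ is
determined by $\xi-\eta$, so it also agrees with the table.
\proofend

\end{document}
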